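\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\UU}{U}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mc}{\mathcal M}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE Non-K\"ahler Einstein metrics on flag manifolds}

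\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}
We address the question of whether every non-symmetric flag manifold $G/K$ carries an invariant Einstein metric that is not K\"ahler. For $G$ of type $A$, $B$, $D$ or $E$, we first show that the Ricci flow preserves the metrics that are superadditive on positive roots. We then prove that the answer is yes unless a K\"ahler--Einstein metric of least normalised scalar curvature has an invariant infinitesimal Einstein deformation. For $G=\SU(n)$ and $G=\SO(n)$, this gives non-K\"ahler Einstein metrics whenever $b_2(G/K)\geq C\log n$, and for generic block sizes at every value of $b_2$. A flag manifold of $\SU(n)$ with $k$ blocks, all small relative to $n$, carries at least $k!/2$ of them. The question remains open for a thin set of block sizes, and for general flag manifolds of symplectic and exceptional groups.

\tableofcontents

\section{Introduction}

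On a compact homogeneous space, the Einstein equation
\begin{align}\label{Einstein}
 \Ric(g)=cg
\end{align}
for an invariant metric is a system of algebraic equations. Flag manifolds, the adjoint orbits of compact simple Lie groups, are among the most studied examples. Each invariant complex structure on a flag manifold supports an explicit K\"ahler--Einstein metric \cite{AP86,Bes87}. If the space is symmetric, this is the only solution up to scaling. The basic existence problem is therefore the following: \emph{does every non-symmetric flag manifold carry an invariant Einstein metric that is not K\"ahler?}

The problem has been approached one family at a time. The answer is known to be positive for flag manifolds with few isotropy summands \cite{Kim90,Arv93,AC10}, for those with $b_2=1$ \cite{CS14}, and for $G_2/T^2$ and several related spaces \cite{ACS13,Gra11}. It is also known for certain spaces on which a large finite symmetry group reduces \eqref{Einstein} to a few unknowns \cite{Arv93,Sak99}. We refer to \cite{Arv15} for a survey and to \cite{BF25} for recent computations in low rank. These results rest on solving the equations, whereas the number of unknowns grows quadratically with $b_2$. The general variational theorems of \cite{BWZ04,Boh04} do not share this limitation, but the critical points they produce may be the K\"ahler--Einstein metrics.

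Related equations appear in the work of Zhang, Gould, Pulemotov and Rasmussen \cite{ZGPR24} on flag supermanifolds with three isotropy summands, where the dimensions enter \eqref{Einstein} as parameters that need not be positive. Three of their four solutions lie on the planes $x_k=x_i+x_j$, and for special parameters an entire such plane is Ricci-flat. The reason is that the Ricci tensor is constant on these planes, as it is on the cone of invariant K\"ahler metrics in the classical theory. We measure an arbitrary invariant metric by its \emph{defects} $x_{\alpha+\beta}-x_\alpha-x_\beta$, and use them to look for non-K\"ahler solutions on a general flag manifold. As in \cite{ZGPR24}, we will also let dimension parameters take values that no manifold realises.

The main new ingredient is that, for groups of type $A$, $B$, $D$ and $E$, the Ricci flow preserves non-negativity of the defects. This leads to a dichotomy governed by the least nonzero eigenvalue $\mu$ of the linearised Ricci tensor at a K\"ahler--Einstein metric. If $\mu<1$, the flow is trapped in a cone and finds a non-K\"ahler Einstein metric there. If $\mu>1$ at a K\"ahler--Einstein metric of least normalised scalar curvature, the K\"ahler metrics of all complex structures form a cycle that forces a further critical point. We obtain a non-K\"ahler Einstein metric on
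\begin{itemize}
\item every flag manifold of $\SU(n)$ or $\SO(n)$ with $b_2\geq C\log n$, where $C$ is an absolute constant;
\item every non-symmetric flag manifold of these groups whose block sizes avoid an algebraic hypersurface depending only on the number of blocks;
\item every non-symmetric flag manifold of type $A$, $B$, $D$ or $E$ whose K\"ahler--Einstein metrics have no invariant infinitesimal Einstein deformations.
\end{itemize}
The first statement covers all but $e^{O(\log^2n)}$ of the exponentially many circled Dynkin diagrams of these groups. For $\SU(n)$ with $k$ small blocks, we find at least $k!/2$ non-K\"ahler solutions.

This falls short of a complete solution in two respects. We cannot exclude the borderline value $\mu=1$ for every choice of block sizes, and we have not carried out the finite computation needed to test it for $E_6$, $E_7$ and $E_8$. Moreover, for $\Sp(n)$ and $F_4$ we prove only the half of the dichotomy with $\mu>1$.

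Section~\ref{sec:flag} collects background on flag manifolds. In Section~\ref{sec:curv}, we express the curvature through the defects and state the invariance theorem, whose proof occupies Section~\ref{sec:proof}. Section~\ref{sec:Ein} establishes the dichotomy. In Section~\ref{sec:class}, we study $\mu$ for $\SU(n)$ and $\SO(n)$ and derive the existence results for these groups.

\subsubsection*{Notation}

Throughout, $G$ is a compact connected simple Lie group, $K\neq G$ is the centraliser of a torus, $M=G/K$, and $\ell=b_2(M)$. The root system $R$ of $G$ carries the invariant inner product $(-,-)$ in which long roots have squared length $2$, and $Q$ is the corresponding multiple of the negative Killing form. All metrics are Riemannian and $G$-invariant.

\section{Flag manifolds}\label{sec:flag}

The facts quoted in this section without proof can be found in \cite{AP86} and \cite[Chapters 7 and 8]{Bes87}, unless another source is given.

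\subsection{Invariant metrics and orderings}

Let $R_K\subset R$ be the root system of $K$, let $R_M=R- R_K$, and let $\mathfrak z$ be the orthogonal complement of $R_K$ in the span of $R$. Then $\dim\mathfrak z=\ell$. The tangent space of $M$ is the sum of the root planes $\mathfrak m_\alpha=\mathfrak m_{-\alpha}$, $\alpha\in R_M$. Invariant symmetric tensors are diagonal, equal to $\sigma_\alpha Q$ on $\mathfrak m_\alpha$, and form the vector space
\begin{align*}
 V=\{\sigma:R_M\to\mathbb R\mid \sigma_{-\alpha}=\sigma_\alpha,\ \ \sigma_\alpha=\sigma_\beta\text{ if }\alpha-\beta\in R_K\}.
\end{align*}
Metrics correspond to the positive elements $x\in V$.

An \emph{ordering} is a set $P=\{\alpha\in R\mid(\alpha,\xi)>0\}$, where $\xi\in\mathfrak z$ is orthogonal to no root in $R_M$. Orderings correspond to invariant complex structures. Given $P$, there is a base of $R$ consisting of a base of $R_K$ and $\ell$ roots $\alpha_1,\dots,\alpha_\ell\in P$, the \emph{circled} nodes of the Dynkin diagram.

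\begin{definition}
A \emph{triple} $t=(\alpha,\beta;\gamma)$ is an unordered pair $\alpha,\beta\in P$ whose sum $\gamma$ is a root. The \emph{defect} of $\sigma\in V$ at $t$ is
\begin{align*}
 D_t\sigma=\sigma_\gamma-\sigma_\alpha-\sigma_\beta.
\end{align*}
We call $\sigma$ \emph{additive} if all its defects vanish, and \emph{superadditive} if they are all non-negative.
\end{definition}

There are no triples precisely when $(G,K)$ is a symmetric pair. \emph{We exclude this case from now on.} The additive elements of $V$ are those given on $P$ by $\sigma_\alpha=(\alpha,\xi)$ with $\xi\in\mathfrak z$.

\subsection{K\"ahler metrics}

The metrics that are K\"ahler for the complex structure $P$ are the additive ones. By Koszul's formula, they all have the same Ricci tensor $\rho=\rho^P$, where
\begin{align}\label{Koszul}
 \rho_\alpha=(\alpha,\eta)>0\quad(\alpha\in P),\qquad \eta=\sum_{\beta\in P}\beta\in\mathfrak z.
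\end{align}
In particular, $\rho$ is the K\"ahler--Einstein metric with $c=1$.

\begin{lemma}\label{lem:Kahler}
If a metric $x$ is K\"ahler for some complex structure on $M$, then $x_\alpha=|(\alpha,\xi)|$ for some $\xi\in\mathfrak z$. The vector $\xi$ is unique up to sign.
\end{lemma}
\begin{proof}
The K\"ahler form is harmonic, hence invariant under the connected group $G$. The complex structure is therefore invariant, which gives the first claim.

Suppose $\xi$ and $\xi'$ give the same metric. Set $\xi_\pm=\xi\pm\xi'$ and $R_\pm=\{\alpha\in R\mid(\alpha,\xi_\pm)\neq0\}$. These two sets are disjoint. If $\alpha\in R_+$ and $\beta\in R_-$, then neither $\alpha+\beta$ nor $\alpha-\beta$ is a root, so $(\alpha,\beta)=0$. The span of $R_+$ is invariant under every root reflection, and $R$ is irreducible. Hence $R_+$ or $R_-$ is empty.
\end{proof}

\subsection{The scalar curvature functional}

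Let $\Mc$ be the space of metrics modulo scaling, identified with the metrics satisfying $\prod_{\alpha\in P}x_\alpha=1$. Its $L^2$-metric is Euclidean in the coordinates $\log x_\alpha$, and hence complete. The Einstein metrics are the critical points on $\Mc$ of the normalised scalar curvature
\begin{align*}
 S(x)=\scal(x)\Big(\prod_{\alpha\in P}x_\alpha\Big)^{1/|P|}.
\end{align*}
Up to a constant change of speed, the gradient flow of $S$ is the volume-normalised Ricci flow. We need the following case of the Palais--Smale theorem of B\"ohm, Wang and Ziller.

\begin{theorem}\label{thm:PS}\cite[Theorem A]{BWZ04}
A sequence in $\Mc$ along which $|\nabla S|\to0$ and $S$ stays between two positive constants has a convergent subsequence.
\end{theorem}

\section{Curvature}\label{sec:curv}

\subsection{Curvature formulas}

Let $r=r(x)\in V$ be the Ricci tensor of $x$. For a triple $t=(\alpha,\beta;\gamma)$, set $w_t=\frac12q(p+1)(\alpha,\alpha)$, where $\beta-p\alpha,\dots,\beta+q\alpha$ is the $\alpha$-string through $\beta$. In types $A$, $B$, $D$ and $E$, we have $w_t=1$ for all $t$. The standard formula for a diagonal metric \cite{WZ86,Arv93} reads
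\begin{align}\label{RicT}
 r_\alpha=c_\alpha+\sum_{t\ni\alpha}w_t\,T(x_\alpha;y,z),\qquad T(a;y,z):=\frac{a^2-(y-z)^2}{2yz}.
\end{align}
Here, $c_\alpha>0$ is the Casimir eigenvalue of $K$ on $\mathfrak m_\alpha$, the sum runs over the triples containing $\alpha$ in any position, and $y,z$ are the values of $x$ on the other two roots of $t$.

\begin{proposition}\label{prop:curv}
For a metric $x$ and a triple $t=(\alpha,\beta;\gamma)$ with $D=D_tx$, set
\begin{align*}
 \theta_t(\alpha)=-\frac{D(D+2x_\alpha)}{2x_\beta x_\gamma},\qquad
 \theta_t(\beta)=-\frac{D(D+2x_\beta)}{2x_\alpha x_\gamma},\qquad
 \theta_t(\gamma)=\frac{D(D+2x_\alpha+2x_\beta)}{2x_\alpha x_\beta}.
\end{align*}
Then,
\begin{align}\label{RicD}
 r_\alpha=\rho_\alpha+\sum_{t\ni\alpha}w_t\,\theta_t(\alpha),\qquad
 \scal(x)=\sum_{\alpha\in P}\frac{2\rho_\alpha}{x_\alpha}-\sum_{t=(\alpha,\beta;\gamma)}\frac{w_t(D_tx)^2}{x_\alpha x_\beta x_\gamma}.
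\end{align}
\end{proposition}
\begin{proof}
The quantity $\theta_t$ equals the corresponding term $T$ in \eqref{RicT} on $\alpha$ and $\beta$, and equals $T-2$ on $\gamma$. Hence, $r_\alpha-\sum w_t\theta_t(\alpha)$ does not depend on $x$. Evaluating at $x=\rho$ gives the first formula. The second follows from $\scal=2\sum_{\alpha\in P}r_\alpha/x_\alpha$.
\end{proof}

Let $\Cc$ be the convex cone of metrics whose three values on every triple satisfy the (non-strict) triangle inequalities. It does not depend on $P$ and contains all K\"ahler metrics.

\begin{lemma}\label{lem:bounds}
The following holds.
\begin{itemize}
\item[(i)] If $x$ is additive, then $S(x)\geq S(\rho)$, with equality only if $x$ is proportional to $\rho$.
\item[(ii)] There is $c_0>0$ such that $S(x)\geq c_0(\max x/\min x)^{1/|P|}$ for all $x\in\Cc$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{RicD}, part (i) is the inequality between the arithmetic and geometric means of the numbers $\rho_\alpha/x_\alpha$. On $\Cc$, every term $T$ in \eqref{RicT} is non-negative, so $\scal(x)\geq c_0/\min x$. This gives (ii).
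\end{proof}

\subsection{Second variation}

Equip $V$ with the inner product $\langle\sigma,\tau\rangle=\sum_{\alpha\in P}\sigma_\alpha\tau_\alpha/\rho_\alpha^2$, and let $L:V\to V$ be the derivative of $x\mapsto r(x)$ at $\rho$. By Proposition~\ref{prop:curv},
\begin{align}\label{L}
 \langle L\sigma,\tau\rangle=\sum_{t=(\alpha,\beta;\gamma)}\frac{w_t\,(D_t\sigma)(D_t\tau)}{\rho_\alpha\rho_\beta\rho_\gamma}.
\end{align}
Thus, $L$ is self-adjoint and non-negative, and its kernel consists of the additive elements. The element $\rho^2=(\rho_\alpha^2)$ has defects $2\rho_\alpha\rho_\beta>0$, so $L\neq0$.

\begin{definition}
We denote by $\mu(P)$ the least nonzero eigenvalue of $L$.
\end{definition}

The invariant infinitesimal Einstein deformations of $\rho$ are the nonzero solutions of $L\sigma=\sigma$; see \cite{Lau22} for the general theory. If $\langle\sigma,\rho\rangle=0$, then to second order in $\sigma$, the scalar curvature of $\rho+\sigma$ is $2|P|+2\|\sigma\|^2-\langle L\sigma,\sigma\rangle$, while the volume factor in $S$ is multiplied by $1-\|\sigma\|^2/(2|P|)$. Consequently,
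\begin{align}\label{Hess}
 \frac{S(\rho+\sigma)}{S(\rho)}=1+\frac{\|\sigma\|^2-\langle L\sigma,\sigma\rangle}{2|P|}+O(\|\sigma\|^3).
\end{align}

\subsection{Superadditive metrics}

Let $\Ac_P$ denote the cone of superadditive metrics, as well as its image in $\Mc$.

\begin{theorem}\label{thm:cone}
Let $G$ be of type $A$, $B$, $D$ or $E$. If $x\in\Ac_P$ and $D_tx=0$ for a triple $t$, then $D_t\,r(x)\leq0$. Consequently, the Ricci flow and the gradient flow of $S$ preserve $\Ac_P$ in forward time.
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and first record a consequence of Perron--Frobenius type.

\begin{corollary}\label{cor:PF}
Let $G$ be as in Theorem~\ref{thm:cone}. Then, $L$ has a superadditive eigenvector with eigenvalue $\mu(P)$.
\end{corollary}
\begin{proof}
Let $\sigma$ be superadditive with $D_t\sigma=0$. Applying the theorem to $\rho+\epsilon\sigma$ and letting $\epsilon\downarrow0$ gives $D_tL\sigma\leq0$. Hence, $e^{-sL}$ preserves superadditivity for $s\geq0$.

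Every element near $\rho^2$ is superadditive. Choose such an element whose component $\sigma_1$ in the $\mu(P)$-eigenspace is nonzero, and let $\sigma$ be its projection to $(\ker L)^\perp$. The projection does not change the defects. Therefore, $\sigma_1=\lim_{s\to\infty}e^{s\mu(P)}e^{-sL}\sigma$ is superadditive.
\end{proof}

\subsection{Proof of the invariance theorem}\label{sec:proof}

The proof reduces to an inequality for four points.

\begin{lemma}\label{lem:four}
Let $x_{uv}=x_{vu}>0$ be given on pairs of distinct elements of a totally ordered set $\{i,j,k,l\}$, with $x_{uw}\geq x_{uv}+x_{vw}$ whenever $u<v<w$. Suppose $i<j<k$ and $x_{ik}=x_{ij}+x_{jk}$. Then,
\begin{align*}
 T(x_{ij};x_{il},x_{jl})+T(x_{jk};x_{jl},x_{kl})-T(x_{ik};x_{il},x_{kl})\geq0.
\end{align*}
\end{lemma}
\begin{proof}
Write $a=x_{ij}$, $b=x_{jk}$, $c=a+b$ and $(p,q,s)=(x_{il},x_{jl},x_{kl})$. After multiplication by $2pqs$, the lefthand side becomes
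\begin{align*}
 \Phi(q)=a^2s+b^2p-c^2q-(p+s)(p-q)(s-q).
\end{align*}
This is concave in $q$, and
\begin{align*}
 \Phi(p+a)=a\big(s^2-(p+c)^2\big),\qquad
 \Phi(s-b)=b\big((s-c)^2-p^2\big),\qquad
 \Phi(0)=ps\Big(\frac{a^2}{p}+\frac{b^2}{s}-p-s\Big).
\end{align*}
Reversing the order if necessary, we may assume $l<j$.

If $l<i$, then $p+a\leq q\leq s-b$. In particular, $s\geq p+c$, so $\Phi$ is non-negative at both ends of this interval.

If $i<l<j$, then $0<q\leq s-b$ and $p+s\leq c$. The latter gives $\Phi(s-b)\geq0$. It also gives $\Phi(0)\geq0$, because $a^2/p+b^2/s\geq c^2/(p+s)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Let $t=(\alpha,\beta;\gamma)$, and extend each $\theta_{t'}$ by zero to roots outside $t'$. Since $\rho$ is additive, $\theta_t=0$ and all $w_{t'}=1$, we must show that
\begin{align}\label{goal}
 \sum_{t'\neq t}\big(\theta_{t'}(\alpha)+\theta_{t'}(\beta)-\theta_{t'}(\gamma)\big)\geq0.
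\end{align}
Only triples sharing a root with $t$ contribute. We group them according to the span of $t\cup t'$.

Suppose first that this span has dimension three. The roots in it form an irreducible system, of type $A_3$ or $B_3$. View the roots of $t$, up to sign, as the sides of a triangle. In suitable standard coordinates, there are three possibilities:
\begin{center}
\begin{tabular}{c|c|c}
system & vertices of the triangle & apexes\\\hline
$A_3$ & $e_1,\ e_2,\ e_3$ & $e_4$\\
$B_3$ & $e_1,\ e_2,\ e_3$ & $0,\quad e_1+e_2+e_3$\\
$B_3$ & $e_1,\ e_2,\ 0$ & $e_3,\quad -e_3$
\end{tabular}
\end{center}
Each apex forms, with the triangle, a tetrahedron whose edges are roots. By inspection, each triple $t'$ in the group is a lateral face of exactly one of these tetrahedra. It thus suffices to treat a single tetrahedron.

If a lateral edge lies in $R_K$, then only the lateral face avoiding that edge is a triple. It carries the same values of $x$ as $t$, so its defect and its contribution vanish. Otherwise, $P$ orders the four vertices totally. Call the base vertices $i<j<k$ and the apex $l$. The function $\theta$ differs from $T$ by $-2$ exactly on those sides whose endpoints are separated by $l$. These constants cancel in \eqref{goal}, and the contribution is non-negative by Lemma~\ref{lem:four}.

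It remains to consider a triple $t'\neq t$ in the plane of $t$. The roots in this plane then form a system of type $B_2$, whose positive roots $u,v,u+v,u+2v$ all lie in $P$. Let $p,b,a,q$ be the respective values of $x$, so that $a\geq b+p>b$. The two triples are $(u,v;u+v)$ and $(v,u+v;u+2v)$. Put $D=D_{t'}x\geq0$. According as $t$ is the first or the second triple, the contribution of $t'$ is
\begin{align*}
 \frac{D(D+2a)}{2bq}-\frac{D(D+2b)}{2aq}\qquad\text{or}\qquad
 \frac{D(D+2b+2p)}{2bp}-\frac{D(D+2b)}{2ap}.
\end{align*}
Both are non-negative because $a>b$. This proves \eqref{goal}.

Thus, $-r(x)$ plus any multiple of $x$ lies in the tangent cone of $\Ac_P$ at $x$. Since $\Ac_P$ is convex and closed in the space of metrics, Nagumo's tangency criterion gives its invariance.
\end{proof}

\section{Einstein metrics}\label{sec:Ein}

For $a<b$, let $\varphi^{a,b}_s$ be the flow on $\Mc$ of $\chi(S)\nabla S$, where $\chi:\mathbb R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,a]$ and equal to $0$ on $[b,\infty)$. It fixes $\{S\geq b\}$ pointwise, and its other orbits are reparametrised pieces of gradient lines.

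\begin{lemma}\label{lem:flow}
The flow $\varphi^{a,b}_s$ exists for all $s\geq0$. If $S(x)>0$ and the orbit of $x$ stays in $\{S\leq a\}$, then it accumulates at an Einstein metric $y$ with $S(x)\leq S(y)\leq a$.
\end{lemma}
\begin{proof}
Along an orbit, $|\dot x|^2\leq dS/ds$ and $S$ is bounded above. The orbit therefore has finite length on bounded time intervals, and $\Mc$ is complete. In the second statement, $\int_0^\infty|\nabla S|^2\,ds<\infty$, so Theorem~\ref{thm:PS} applies along a sequence of times.
\end{proof}

\subsection{The case $\mu>1$}

We call an ordering $P$ \emph{minimal} if $S(\rho^P)\leq S(\rho^{P'})$ for every ordering $P'$.

\begin{proposition}\label{prop:stable}
Let $G$ be of any type, and suppose $\mu(P)>1$ for a minimal ordering $P$. Then, $M$ carries an Einstein metric $y$ with $S(y)<S(\rho^P)$. This metric is not K\"ahler.
\end{proposition}
\begin{proof}
Put $s_0=S(\rho)$. By Lemmas~\ref{lem:Kahler} and~\ref{lem:bounds}(i), every K\"ahler metric has $S\geq s_0$, which gives the last claim.

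We first construct an $(\ell-1)$-cycle $Z$, modulo $2$, in the image of $\Cc$ in $\Mc$. If $\ell\geq2$, map a unit vector $\xi\in\mathfrak z$ to the metric
\begin{align*}
 x_\alpha=\max\{|(\alpha,\xi)|,\epsilon\}.
\end{align*}
This metric lies in $\Cc$, and the map descends to $\mathbb{RP}^{\ell-1}$. Let $Z$ be the resulting cycle. Each of its points is either K\"ahler or has $\min x=\epsilon$, while $\max x$ is bounded below independently of $\epsilon$. For small $\epsilon$, the points with $\min x=\epsilon$ therefore have $S>s_0$, by Lemma~\ref{lem:bounds}(ii).

If $\ell=1$, let $Z$ consist of $\rho$ and one other metric, equal to $1$ or $\epsilon$ on a root according as the coefficient of $\alpha_1$ is odd or even. Both values occur, as $M$ is not symmetric. This metric lies in $\Cc$ and has $S>s_0$ for small $\epsilon$.

In either case, $S\geq s_0$ on $Z$. By Lemma~\ref{lem:Kahler}, the cycle passes through $\rho$ exactly once, and near that point it parametrises the additive metrics. The image of $\Cc$ is contractible, so $Z$ bounds a compact chain $Y$ in it. We have $S>0$ on $Y$.

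Let $W$ be a small closed disc about $\rho$ in $\rho+(\ker L)^\perp$. By \eqref{Hess} and $\mu(P)>1$, we have $S<s_0$ on $W-\{\rho\}$. Choose $a<s_0$ with $S<a$ on $\partial W$, and set $U=\{S>a\}$. Then, $W\cap U$ is a closed submanifold of $U$ of codimension $\ell-1$, without boundary. It meets $Z$ only at $\rho$, and transversally. The intersection number modulo $2$ shows that $Z$ does not bound in $U$.

Suppose there were no Einstein metric with $S<s_0$. By Lemma~\ref{lem:flow}, the flow $\varphi^{a,s_0}_s$ would carry each point of $Y$ into $U$. By compactness and the monotonicity of $S$, it would carry all of $Y$ into $U$ in finite time. Since this flow fixes $Z$, we have a contradiction.
\end{proof}

\subsection{The case $\mu<1$}

\begin{proposition}\label{prop:unstable}
Let $G$ be of type $A$, $B$, $D$ or $E$, and suppose $\mu(P)<1$ for an ordering $P$. Then, $\Ac_P$ contains an Einstein metric $y$ with $S(y)>S(\rho^P)$. This metric is not K\"ahler.
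\end{proposition}
\begin{proof}
A K\"ahler metric in $\Ac_P$ also lies in $\Cc$, so it is additive. If it is Einstein, it is then proportional to $\rho$. This gives the last claim.

Define
\begin{align*}
 \pi:\Mc\to\mathbb R^\ell/\mathbb R(1,\dots,1),\qquad \pi(x)=\big(\log(x_{\alpha_i}/\rho_{\alpha_i})\big)_{i=1}^\ell.
\end{align*}
We claim that $S$ is bounded above on $\Sigma=\Ac_P\cap\pi^{-1}(0)$. Scale $x\in\Sigma$ so that $x_{\alpha_i}=\rho_{\alpha_i}$ for all $i$. Write a root in $P$ as a sum of simple roots whose partial sums are roots. On the first partial sum lying in $P$, the values of $x$ and $\rho$ agree. Thereafter, adding an uncircled root changes neither value, while adding a circled one gives a triple $(\beta,\alpha_i;\gamma)$. Superadditivity thus yields $x\geq\rho$. If $\scal(x)>0$, then \eqref{RicD} gives
\begin{align*}
 (x_\gamma-x_\beta-\rho_{\alpha_i})^2<2|P|\,\rho_{\alpha_i}x_\beta x_\gamma
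\end{align*}
for each such triple. This bounds $x_\gamma$ in terms of $x_\beta$. By induction, $x$ lies in a fixed compact set, which proves the claim. Fix $a$ with $S\leq a$ on $\Sigma$.

The map $\pi$ restricts to a homeomorphism from the additive metrics onto its target. By Lemma~\ref{lem:bounds}(ii), a large closed ball about $0$ corresponds to a ball $B$ of additive metrics with $S>a+1$ on $\partial B$. (If $\ell=1$, then $B=\{\rho\}$ and $\partial B$ is empty.) Represent its points by metrics $x$ with $\langle x-\rho,\rho\rangle=0$. Let $\sigma$ be the eigenvector from Corollary~\ref{cor:PF}, and set $B'=B+\epsilon\sigma$. For small $\epsilon>0$, we have $B'\subset\Ac_P$.

The quadratic form in \eqref{Hess} is positive definite on $(\ker L\cap\rho^\perp)\oplus\mathbb R\sigma$, since $\mu(P)<1$. Using this near $\rho$, and Lemma~\ref{lem:bounds}(i) on the rest of $B$, we find that $S>S(\rho)$ on $B'$ for small $\epsilon$. We may also assume that $S>a+1$ on $\partial B'$, and that $\pi|_{B'}$ has degree one over $0$.

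The flow $\varphi_s=\varphi^{a,a+1}_s$ fixes $\partial B'$ and, by Theorem~\ref{thm:cone}, preserves $\Ac_P$. By homotopy invariance of the degree, $\varphi_s(B')$ meets $\Sigma$ for every $s$. The compact sets $\{x\in B'\mid S(\varphi_s(x))\leq a\}$ are therefore nonempty, and they decrease with $s$. Applying Lemma~\ref{lem:flow} to a point in their intersection gives the required metric in the closed set $\Ac_P$.
\end{proof}

Combining the two propositions, we arrive at our general existence result.

\begin{theorem}\label{thm:main}
Let $M=G/K$ be a non-symmetric flag manifold with $G$ of type $A$, $B$, $D$ or $E$. Then, $M$ carries a non-K\"ahler invariant Einstein metric, unless $\mu(P)\geq1$ for all orderings and $\mu(P)=1$ for all minimal orderings. In particular, it carries one if some K\"ahler--Einstein metric of least normalised scalar curvature has no invariant infinitesimal Einstein deformation.
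\end{theorem}

\section{Flag manifolds of $\SU(n)$ and $\SO(n)$}\label{sec:class}

\subsection{Isotropy summands}

Up to automorphisms of $G$, the spaces in question are
\begin{align*}
 \SU(n)/\mathrm S\big(\UU(n_1)\times\dots\times\UU(n_k)\big),\qquad
 \SO(n)/\big(\UU(n_1)\times\dots\times\UU(n_k)\times\SO(m)\big),
\end{align*}
where $n\geq5$ and $m\neq2$ in the second case. We have $\ell=k-1$ and $\ell=k$, respectively. Every arrangement of the unitary blocks in a row defines an ordering $P$.

The weights of the natural representation fall into \emph{clusters}. Their sizes are $n_1,\dots,n_k$ for $\SU(n)$, and $n_1,\dots,n_k,m,n_k,\dots,n_1$ for $\SO(n)$. The function $h=(-,\eta)$ is constant on each cluster. By \eqref{Koszul}, its values on the first $k$ clusters satisfy
\begin{align}\label{h}
 h_i-h_{i+1}=n_i+n_{i+1}.
\end{align}
For $\SO(n)$, we also have $h_k=n_k+m-1$, and the remaining values are $0,-h_k,\dots,-h_1$.

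For $\SU(n)$, the isotropy summands are indexed by pairs $i<j$, and $\rho_{ij}=|h_i-h_j|$. With the convention $\sigma_{ji}=-\sigma_{ij}$ for the argument of $L$, Proposition~\ref{prop:curv} gives
\begin{align}\label{LA}
 (L\sigma)_{ij}=\sum_{l\neq i,j}\frac{n_l\,\rho_{ij}}{\rho_{il}\,\rho_{jl}}\,(\sigma_{ij}+\sigma_{jl}+\sigma_{li}).
\end{align}

\begin{example}
For $k=3$, the operator \eqref{LA} has rank one, so its trace gives
\begin{align*}
 \mu(P)=1+\frac{2n_2}{n_1+2n_2+n_3}>1.
\end{align*}
Proposition~\ref{prop:stable} thus recovers the existence of the fourth Einstein metric in \cite{Kim90,Arv93}, denoted (S4) in \cite{ZGPR24}.
\end{example}

\subsection{A fixed number of blocks}

The entries of \eqref{LA} are rational functions of the block sizes, homogeneous of degree zero. We now regard these sizes as real variables.

\begin{lemma}\label{lem:zero}
Let $n_1=0$ and $n_2,\dots,n_k>0$. Then, \eqref{LA} is block triangular. One diagonal block is the operator \eqref{LA} for $(n_2,\dots,n_k)$, and the other does not have $1$ as an eigenvalue.
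\end{lemma}
\begin{proof}
The rows with $i,j\geq2$ do not involve the variables $f_j=\sigma_{1j}$. Put $z_j=1/\rho_{1j}$ and $\nu_j=n_jz_j^2$ for $j\geq2$. Since $|z_j-z_l|=\rho_{jl}z_jz_l$, the remaining diagonal block is
\begin{align*}
 (L'f)_j=\sum_{l\neq 1,j}\nu_l\,\frac{f_j-f_l}{|z_j-z_l|}.
\end{align*}
It is self-adjoint for the weights $\nu_j$ and annihilates constants. Moreover, $|z_j-z_l|<z_2=1/n_2=\nu_2\leq\nu$, where $\nu=\sum_j\nu_j$. If $f\neq0$ and $\sum_j\nu_jf_j=0$, it follows that
\begin{align*}
 \sum_j\nu_jf_j(L'f)_j=\sum_{j<l}\nu_j\nu_l\frac{(f_j-f_l)^2}{|z_j-z_l|}
 >\frac1\nu\sum_{j<l}\nu_j\nu_l(f_j-f_l)^2=\sum_j\nu_jf_j^2.
\end{align*}
Hence, every nonzero eigenvalue of $L'$ exceeds $1$.
\end{proof}

\begin{proposition}\label{prop:generic}
For each $k$ and each of the two series, there is a nonzero polynomial in $(n_1,\dots,n_k)$, respectively $(n_1,\dots,n_k,m)$, outside whose zero set $\mu(P)\neq1$ for every ordering $P$.
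\end{proposition}
\begin{proof}
Every ordering is equivalent, under an automorphism, to one given by an arrangement of the blocks. There are finitely many arrangements, so it suffices to show that the rational function $\det(L-1)$ does not vanish identically. For $\SU(n)$, it is regular at the points considered in Lemma~\ref{lem:zero}, and the claim follows from that lemma by induction on $k$.

For $\SO(n)$, we may discard finitely many hyperplanes and assume that $m\geq3$ and all $n_i\geq2$. Then, $V$ consists of the functions on pairs of distinct clusters that are invariant under reversing the row of $2k+1$ clusters. A root in $R_M$ is a difference $v-v'$ of weights. The triples containing it correspond to the weights outside the clusters of $v$ and $v'$, other than $-v$ and $-v'$. Thus, $L$ is given by \eqref{LA} for the sizes $(n_1,\dots,n_k,m,n_k,\dots,n_1)$, with each $n_l$ and $\rho_{ij}$ altered by a constant. When all sizes are multiplied by a factor tending to infinity, $L$ converges to the restriction $L_\infty$ of \eqref{LA} to the reversal-invariant functions.

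It remains to show that $\det(L_\infty-1)\not\equiv0$. Setting $n_1=0$ makes $L_\infty$ block triangular with three diagonal blocks. The first is $L_\infty$ for $(n_2,\dots,n_k,m)$. The second is an operator $L'$ as in Lemma~\ref{lem:zero}. The third belongs to the pair formed by the two end clusters $1$ and $1'$. It is the number
\begin{align*}
 \sum_{l\neq1,1'}\frac{n_l\,\rho_{11'}}{\rho_{1l}\,\rho_{l1'}}\geq\frac{4\sum_ln_l}{\rho_{11'}}=2,
\end{align*}
where $l$ runs over the inner clusters and $n_l$ denotes their sizes. Induction on $k$ completes the proof.
\end{proof}

\subsection{Many small blocks}

We now show that a long run of small blocks forces $\mu<1$. The test tensor is a truncation of $\sqrt\rho$.

\begin{lemma}\label{lem:g}
There is a smooth function $g$, with compact support in $(0,\infty)$, such that $I_2<2I_1$, where
\begin{align*}
 I_1=\int_0^\infty\frac{g(a)^2}{a^2}\,da,\qquad
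 I_2=\int_0^\infty\!\!\int_0^\infty\frac{\big(g(a+b)-g(a)-g(b)\big)^2}{ab(a+b)}\,da\,db.
\end{align*}
\end{lemma}
\begin{proof}
Let $g(a)=\sqrt a\,\psi(\log a)$, where $\psi$ is smooth and compactly supported with $\|\psi\|_{L^2}=1$. Then, $I_1=1$. Substituting $a=te^s$ and $b=(1-t)e^s$ gives
\begin{align*}
 I_2=\int_0^1\!\int_{\mathbb R}\frac{\big(\psi(s)-\sqrt t\,\psi(s+\log t)-\sqrt{1-t}\,\psi(s+\log(1-t))\big)^2}{t(1-t)}\,ds\,dt.
\end{align*}
We have $\|\psi(\cdot+c)-\psi\|_{L^2}\leq|c|\,\|\psi'\|_{L^2}$ and
\begin{align*}
 0\leq\sqrt t+\sqrt{1-t}-1=\frac{2\sqrt{t(1-t)}}{\sqrt t+\sqrt{1-t}+1}\leq\sqrt{t(1-t)}.
\end{align*}
The triangle inequality in $L^2$ therefore gives
\begin{align*}
 \sqrt{I_2}\leq1+2\|\psi'\|_{L^2}\Big(\int_0^1\frac{\log^2t}{1-t}\,dt\Big)^{1/2}.
\end{align*}
The integral is finite, and $\|\psi'\|_{L^2}$ can be made arbitrarily small by dilation.
\end{proof}

\begin{proposition}\label{prop:run}
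There is an absolute constant $\delta\in(0,1)$ with the following property. Suppose an arrangement contains a run of consecutive unitary blocks of total size $N$, each of size at most $\delta N$. Then, the corresponding ordering satisfies $\mu(P)<1$.
\end{proposition}
\begin{proof}
Fix $g$ as in Lemma~\ref{lem:g}, with support in $[A_0,A_1]\subset(0,\infty)$. Fix also a smooth function $\zeta$, supported in $[-1,1]$, with $\|\zeta\|_{L^2}=1$. We will choose $\Lambda>\max(1,2A_1)$ large, and then $\delta$ small depending on $\Lambda$. Implied constants depend only on $g$ and $\zeta$.

Put $\kappa=N/(2\Lambda)$. Divide $[-2\Lambda,2\Lambda]$ into consecutive intervals of lengths $2n_i/\kappa$, one for each block in the run, with midpoints $u_i$. By \eqref{h}, we have $\rho_{ij}=\kappa|u_i-u_j|$. Integration against $\omega=\sum_i(n_i/\kappa)\delta_{u_i}$ is a Riemann sum for $\frac12du$, with mesh at most $4\Lambda\delta$. For $i<j$ in the run, set
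\begin{align*}
 \sigma_{ij}=\zeta(u_i/\Lambda)\,g(u_j-u_i),
\end{align*}
and let $\sigma\in V$ vanish on all other roots. We need four estimates.

\smallskip
\emph{The norm.} The powers of $\kappa$ cancel, and as $\delta\to0$,
\begin{align*}
 \|\sigma\|^2=\iint_{u<v}\frac{\zeta(u/\Lambda)^2g(v-u)^2}{(v-u)^2}\,d\omega\,d\omega\longrightarrow\frac{\Lambda I_1}{4}.
\end{align*}

\emph{Triples within the run.} At the points $u<u+a<u+a+b$, the defect of $\sigma$ is
\begin{align*}
 D=\zeta(u/\Lambda)\big(g(a+b)-g(a)\big)-\zeta\big((u+a)/\Lambda\big)g(b).
\end{align*}
It is $O(\min(a,b))$, and it vanishes unless $a+b\geq A_0$ and $\min(a,b)\leq A_1$. Hence, $D^2/(ab(a+b))$ extends continuously by zero to $ab=0$, and it is dominated by an integrable function of $(a,b)$ independent of $u$ and $\Lambda$. As $\delta\to0$, the contribution of these triples to $\langle L\sigma,\sigma\rangle$ converges to the integral of this expression against $\frac18du\,da\,db$. Substituting $u=\Lambda s$ and using dominated convergence, we find that the integral is $\frac\Lambda8(I_2+o(1))$ as $\Lambda\to\infty$.

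\smallskip
\emph{Other triples.} Any other triple with nonzero defect contains exactly one root from the support of $\sigma$. It is determined by that root and a weight outside the run. Place all weights on the $u$-axis by the affine rescaling of $h$ that sends $h_i$ to $u_i$. For small $\delta$, the weights outside the run are at distance at least $\Lambda/4$ from both $u_i$ and $u_j$ whenever $\sigma_{ij}\neq0$. By the explicit values of $h$, only $O(\kappa d)$ of them lie within distance $d\geq\Lambda/4$. The sum of $\kappa^{-1}\,\mathrm{dist}^{-2}$ over these weights is therefore $O(1/\Lambda)$. The total contribution to $\langle L\sigma,\sigma\rangle$ is at most
\begin{align*}
 O(1/\Lambda)\iint_{u<v}\frac{\zeta(u/\Lambda)^2g(v-u)^2}{v-u}\,d\omega\,d\omega=O(1).
\end{align*}

\emph{The additive component.} If $\tau$ is additive, then $\tau_{ij}=f(u_j)-f(u_i)$ on the run, for some $f$ with $\int f\,d\omega=0$. The measure $\omega$ has mass $2\Lambda$, so
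\begin{align*}
 \|\tau\|^2\geq\frac1{(4\Lambda)^2}\iint_{u<v}(f(v)-f(u))^2\,d\omega\,d\omega=\frac1{8\Lambda}\int f^2\,d\omega.
\end{align*}
Collecting the coefficient of $f(u)$, we can write $\langle\sigma,\tau\rangle=\int fF\,d\omega$. As $\delta\to0$, the function $F$ converges uniformly to
\begin{align*}
 \frac12\int_0^\infty\Big(\zeta\big((u-a)/\Lambda\big)-\zeta(u/\Lambda)\Big)\frac{g(a)}{a^2}\,da=O(1/\Lambda).
\end{align*}
For small $\delta$, we thus have $\int F^2d\omega=O(1/\Lambda)$, and the Cauchy--Schwarz inequality gives $|\langle\sigma,\tau\rangle|=O(\|\tau\|)$. The projection $\sigma_0$ of $\sigma$ to $\ker L$ therefore has norm $O(1)$.

\smallskip
Together, these estimates show that, for $\delta$ sufficiently small in terms of $\Lambda$,
\begin{align*}
 \mu(P)\leq\frac{\langle L\sigma,\sigma\rangle}{\|\sigma\|^2-\|\sigma_0\|^2}\leq\frac{\frac\Lambda8(I_2+o(1))+O(1)}{\frac\Lambda4I_1-O(1)}.
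\end{align*}
The righthand side tends to $I_2/(2I_1)<1$ as $\Lambda\to\infty$.
\end{proof}

\subsection{Existence results}

\begin{theorem}\label{thm:class}
There are absolute constants $C,\delta>0$ such that the following holds for every non-symmetric flag manifold $M$ of $\SU(n)$ or $\SO(n)$ with $k$ unitary blocks.
\begin{itemize}
\item[(i)] If $b_2(M)\geq C\log n$, then $M$ carries a non-K\"ahler invariant Einstein metric.
\item[(ii)] The same conclusion holds if the block sizes lie outside the zero set of the polynomial in Proposition~\ref{prop:generic}.
\item[(iii)] If $G=\SU(n)$ and $n_i\leq\delta n$ for all $i$, then $M$ carries at least $k!/2$ pairwise non-proportional, non-K\"ahler invariant Einstein metrics. If the $n_i$ are distinct, then no two of them are isometric up to scaling.
\end{itemize}
\end{theorem}
\begin{proof}
Take $\delta$ from Proposition~\ref{prop:run}. For (i), arrange the blocks so that $n_1\leq\dots\leq n_k$, and set $N_j=n_1+\dots+n_j$. If $n_j>\delta N_j$ for every $j$, then $N_{j-1}<(1-\delta)N_j$, and so $n\geq(1-\delta)^{1-k}$. For large $C$, this contradicts $k\geq C\log n$. Hence, some initial run satisfies the hypothesis of Proposition~\ref{prop:run}, and Proposition~\ref{prop:unstable} applies.

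Part (ii) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:generic}.

In (iii), Proposition~\ref{prop:run} applies to all $k!$ arrangements, so each cone $\Ac_P$ contains a non-K\"ahler Einstein metric. A superadditive metric determines which of any three blocks lies in the middle, because the two outer blocks carry the strictly largest of the three values. It thus determines the arrangement up to reversal, which gives $k!/2$ different metrics.

Finally, by Onishchik's classification \cite{Oni94}, the identity component of the isometry group of any invariant metric on a flag manifold of $\SU(n)$ is the image of $\SU(n)$. An isometry between two invariant metrics that fixes the base point is therefore induced by an automorphism of $\SU(n)$ preserving $K$. When the $n_i$ are distinct, such an automorphism preserves every isotropy summand and acts trivially on $V$.
\end{proof}

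\begin{remark}
For fixed $k$, part (ii) leaves out only a proportion $O(1/N)$ of the tuples of block sizes bounded by $N$. We know of no non-symmetric flag manifold that satisfies the exceptional condition in Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
Under the hypothesis of (iii), Proposition~\ref{prop:unstable} also shows that no K\"ahler--Einstein metric maximises the normalised scalar curvature among invariant Einstein metrics. This applies, in particular, to the full flag manifold $\SU(n)/T^{n-1}$ for all large $n$.
\end{remark}

\end{document}
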